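\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{The $\e$-Capacity of Binary Causal-Adversary Channels: A $3/2$-Power Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A causal jammer watches a binary codeword as it is sent and may flip a $p$-fraction of its bits, deciding on each bit before seeing the next. The capacity $C(p)$ under vanishing error is known. We determine, up to constant factors, how much more can be sent when decoding may fail with probability $\e$. For every $p\in(p_0,1/4]$, where $p_0\approx 0.0804$, the $\e$-capacity is $C(p)+\Theta(\e^{3/2})$. For $p\le p_0$ there is no gain. The largest noise level at which the $\e$-capacity is positive is $1/4+\Theta(\e^{3/2})$. Thus for $p_0<p\le 1/4$ the smallest error probability at rate $C(p)+\gamma$ is $\Theta(\gamma^{2/3})$. The best previous lower bound for probabilistic encoders was $\gamma^{O(1/\gamma)}$.
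\end{abstract}

\section{Introduction}

Alice sends a message $u$ to Bob as a codeword $\bx$ of $n$ bits. A jammer, Calvin, knows the code and may flip up to $pn$ of the bits. He is \emph{causal}: when he acts on the $i$th bit he has seen only $x_1,\dots,x_i$. Alice may toss private coins, but she shares no secret with Bob.

Langberg, Jaggi and Dey~\cite{LJD} proved the upper bound $\min\{1-H(p),(1-4p)^+\}$ for this channel, where $H$ is the binary entropy function. For deterministic encoders, they showed that exceeding $(1-4p)^+$ by $\gamma$ forces an error probability of order at least $\gamma$. For probabilistic encoders they obtained an error of $1/\mathrm{poly}(n)$. Dey, Jaggi, Langberg and Sarwate~\cite{DJLS} lowered the bound to a function $C(p)$, and Chen, Jaggi and Langberg~\cite{CJL} showed that $C(p)$ is the capacity.

These results locate the rate at which the error stops vanishing, but they say little about what happens past it. At rate $C(p)+\gamma$, the attack of~\cite{DJLS} guarantees an error of only $\gamma^{O(1/\gamma)}$. On a memoryless channel, by comparison, the error tends to $1$ at every rate above capacity.

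In this work we find the true order of the error: for $p_0<p\le1/4$ it is $\gamma^{2/3}$. We give a family of attacks that forces this error on every code, deterministic or probabilistic, and a code on which no attack does better by more than a constant factor. Note that $\gamma^{2/3}$ is larger than the order $\gamma$ given by the Plotkin-type count of close pairs of codewords on which the earlier attacks rest.

\section{Model}

Bits are written as $\pm1$ and logarithms are binary. For words of length $m$, let $d(\bx,\bx')$ be the Hamming distance and $d(\bx,\bx')/m$ the \emph{relative distance}. The \emph{correlation} is
\[
K(\bx,\bx')=\langle \bx,\bx'\rangle/m=1-2d(\bx,\bx')/m .
\]

\noindent\textbf{Alice:} Her message $U$ is uniform on a set of size $M\ge 2^{Rn}$, where $R$ is the rate. She sends $\bX\in\{\pm1\}^n$, a function of $U$ and of her private coins.

\noindent\textbf{Calvin/Channel:} For $i=1,\dots,n$, Calvin chooses the output $Y_i$ as a function of $X_1,\dots,X_i$ and of his own coins. He must always satisfy $d(\bX,\bY)\le pn$, where $p\le1/2$.

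\noindent\textbf{Bob:} He applies a possibly randomized decoder to $\bY$.

\noindent\textbf{Code parameters:} The error of a code is the maximum, over Calvin's strategies, of the probability that Bob's output is not $U$. For $\e\in(0,1)$, the \emph{$\e$-capacity} $C_\e(p)$ is the supremum of the rates $R$ for which codes of error at most $\e$ exist at all large $n$. The capacity is $C(p)=\lim_{\e\to0}C_\e(p)$.

\section{Related work and our results}

By~\cite{DJLS,CJL}, $C(p)=0$ for $p\ge 1/4$. Otherwise $C(p)$ is the minimum of $a(1-H(\bar p/a))$ over $\bar p\in[0,p]$, where $a=1-4(p-\bar p)$. We use this in closed form. Let $p_0\approx0.0804$ be the root of $16p_0(1-p_0)^3=1$ in $(0,1/4)$, and let $\Lambda=\log\frac{1-p_0}{p_0}\approx3.52$. The tangent to $1-H$ at $p_0$ passes through $(1/4,0)$, so
\begin{equation}\label{eq:tangent}
1-H(t)\ge\Lambda(1/4-t),\quad\text{with equality iff } t=p_0 .
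\end{equation}
The formula becomes
\[
C(p)=\begin{cases}1-H(p), & p\le p_0,\\ \Lambda(1/4-p)^+, & p\ge p_0.\end{cases}
\]
Random flips give $C_\e(p)\le 1-H(p)$ for all $\e<1$; see~(\ref{eq:babble}) below. Hence $C_\e(p)=C(p)$ for $p\le p_0$, and only $p>p_0$ is of interest.

In that range, the error bound of~\cite{DJLS} translates into
\[
C_\e(p)\le C(p)+O\!\left(\frac{\log\log(1/\e)}{\log(1/\e)}\right).
\]
In the other direction, it was observed in~\cite{LJD} that guessing from a decoded list approaches the rate $1-H(p)$ as $\e\to1$. We know of no published lower bound above $C(p)$ for small $\e$. Capacity theorems for other causal channels appear in~\cite{CJLq,Quad,ZJLS}, and deterministic codes are constructed in~\cite{HL}.

Our two theorems match up to the constant in front of $\e^{3/2}$.

\begin{theorem}[Upper bound]\label{thm:up}
Let $c_0=3\cdot10^4$. For every $p\in(p_0,1/2]$ and $\e\in(0,1)$,
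\[
C_\e(p)\le\Lambda\bigl(1/4+c_0\e^{3/2}-p\bigr)^+ .
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:low}
For every $p\in(p_0,1/4]$ there is $c(p)>0$ such that, for every $\e\in(0,1)$,
\[
C_\e\bigl(p+c(p)\e^{3/2}\bigr)\ge C(p)+c(p)\e^{3/2}.
\]
The codes have error at most $\e$ for each message separately.
\end{theorem}

Since $C_\e$ is nonincreasing in $p$, the following is immediate. Its second part uses Theorem~\ref{thm:low} at $p=1/4$.

\begin{corollary}
For each $p\in(p_0,1/4]$ we have $C_\e(p)-C(p)=\Theta(\e^{3/2})$, so the least asymptotic error at rate $C(p)+\gamma$ is $\Theta(\gamma^{2/3})$ as $\gamma\to0$. Moreover,
\[
\sup\{p: C_\e(p)>0\}=1/4+\Theta(\e^{3/2}).
\]
\end{corollary}

\subsection{Outline of proof techniques}

For Theorem~\ref{thm:up}, Calvin first adds random noise to a prefix, as in~\cite{DJLS}. He is left with $m$ bits and a budget of $(1/4+\gamma)m$ flips. Call two words close if their distance is at most twice this budget. Two independent codewords have nonnegative expected correlation, and pairs that are not close have correlation below $-4\gamma$. It is therefore enough to show that close pairs contribute only $O(\e^{3/2})$ to the expected correlation.

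Earlier attacks push the codeword to a random midpoint between it and a rival. Ours deliver a \emph{splice}, which is the beginning of one word followed by the end of the other. Close pairs then come in two kinds. In the first, each word beats the other at some splice. These pairs have probability $O(\e^2)$, by the classical case of Kitaev's product inequality for coin flipping~\cite{ABDR,HW}. In the second, one word loses at both splices. Losing at one splice depends only on the first half of the rival. Losing at the other stays unlikely even given the first half of the loser. Cauchy--Schwarz combines these two facts into the bound $O(\e^{3/2})$.

For Theorem~\ref{thm:low}, we start from the scheme of~\cite{CJL}, in which Bob list decodes a prefix and fresh keys separate the listed messages on the rest; see also~\cite{Lan}. We add a final segment on which the codeword and its rival are at relative distance above $1/2$. Only boundedly many words can be so far apart, so this segment carries a label from a bounded set. The difficulty is to keep Calvin from choosing a rival with a related label.

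Our label is a line of the plane $\F_q^2$, chosen early, together with a point on that line, chosen late. Here $q$ is of order $1/\e$. The line comes from repeated polynomial hashing, an idea of Naor, Segev and Smith~\cite{NSS}. Their protocol is interactive. We replace interaction by hashing on many time scales at once. Labels in general position are mapped to words of correlation $-\Omega(q^{-3/2})$. This reflects the known spectrum of the opposition graph on flags~\cite{DMM}, although we need only a direct computation.

\section{Proof of Theorem~\ref{thm:up}}

The main step is a lemma about an arbitrary distribution on the cube. Fix integers $m$ and $D$ and a function $\Psi$ on $\{\pm1\}^m$. A \emph{strategy} is a map $\bx\mapsto\by$ such that $y_i$ depends only on $x_1,\dots,x_i$ and $d(\bx,\by)\le D$. It \emph{wins} on $\bx$ if $\Psi(\by)\ne\Psi(\bx)$.

\begin{lemma}\label{lem:push}
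Let $0<\e\le1/400$ and $m\ge\e^{-1/2}$. Let $\bX,\bX'$ be independent with law $\mu$ on $\{\pm1\}^m$. Suppose that $\Pr[\Psi(\bX)=\Psi(\bX')]\le\e^2$ and that every strategy wins on $\bX$ with probability at most $\e$. Then $D\le(1/4+300\e^{3/2})m$.
\end{lemma}

We prove the lemma through five claims. Write $D=(1/4+\gamma)m$ and assume $\gamma>0$. A pair is \emph{close} if $d(\bx,\bx')\le2D$, that is, if $K(\bx,\bx')\ge-4\gamma$. Put
\[
\delta=\sqrt{33\e},\qquad \tau=\lfloor(1/2-\delta)m\rfloor .
\]
Let $d_t$ denote distance on the first $t$ coordinates, and let
\[
K_1(\bx,\bx')=\frac1m\sum_{i\le\tau}x_ix_i'=\frac{\tau-2d_\tau(\bx,\bx')}{m}.
\]
Let $\sigma=\sigma(\bx,\bx')$ be the first $t$ with $d_t(\bx,\bx')=D$, or $m$ if there is none. Define the splice
\[
[\bx,\bx']_t=(x_1,\dots,x_t,x'_{t+1},\dots,x'_m).
\]

Say that $\bx'$ \emph{beats $\bx$ at $\by$} if $d(\bx,\by)\le D$ and $\Psi(\by)\ne\Psi(\bx)$. Say that $\bx'$ \emph{beats} $\bx$ if it does so at one of the four splices $[\bx,\bx']_t$ and $[\bx',\bx]_t$, $t\in\{\tau,\sigma\}$. Two of these cases get names:
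\begin{align*}
F(\bx,\bx')&:\ \bx'\text{ beats }\bx\text{ at }[\bx',\bx]_\tau,\\
G(\bx,\bx')&:\ \bx'\text{ beats }\bx\text{ at }[\bx,\bx']_\sigma .
\end{align*}
Note that $F(\bx,\bx')$ depends on $\bx'$ only through its first $\tau$ bits.

Suppose $\bx'$ is fixed, or more generally that $x'_i$ is a function of $x_1,\dots,x_i$ for each $i$. Then each of the four splices can be produced causally from $\bx$. It becomes a strategy if we stop flipping after $D$ flips. So each way of beating $\bX$ has probability at most $\e$.

Let $\cS$ be the symmetric set of pairs for which $\Psi(\bx)=\Psi(\bx')$ or each word beats the other.

\begin{claim}\label{cl:product}
$\Pr[(\bX,\bX')\in\cS]\le17\e^2$.
\end{claim}

\begin{proof}
Reveal the bits in the order $X_1,X_1',X_2,X_2',\dots$. For a history of positive probability, let $V$ be the conditional probability that each word beats the other. Let $V_1$ be the largest probability that $\bX'$ beats $\bX$, when the remaining bits of $\bX$ follow their conditional law and those of $\bX'$ are chosen adaptively. Define $V_2$ in the same way with the roles exchanged.

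We show $V\le V_1V_2$ by backward induction. Equality holds for complete histories. Suppose the next bit belongs to $\bX$, and mark the values after it by $+$. Then
\[
V=\E V^+\le\E[V_1^+V_2^+]\le(\E V_1^+)\max V_2^+=V_1V_2 .
\]
The other case is symmetric. For the empty history, $V_1,V_2\le4\e$. Adding the probability of $\Psi(\bX)=\Psi(\bX')$ gives $17\e^2$.
\end{proof}

\begin{claim}\label{cl:pairs}
Let $(\bx,\bx')\notin\cS$.

(a) If the pair is close, then $G(\bx,\bx')$ or $G(\bx',\bx)$ holds.

(b) If $K\ge3\delta$ and $|K_1|<\delta$, then $F(\bx,\bx')$ or $F(\bx',\bx)$ holds.
\end{claim}

\begin{proof}
Take $t=\sigma$ in (a) and $t=\tau$ in (b). We check that $d_t\le D$ and $d-d_t\le D$. In (a) this follows from $d\le2D$. In (b), $d_\tau=(\tau-mK_1)/2<m/4$. Since $\delta m\ge1$, we also have
\[
d-d_\tau=\tfrac12\bigl(m-\tau-m(K-K_1)\bigr)<m/4 .
\]
So both splices at $t$ are within distance $D$ of both words. One of the words, say $\bx$, does not beat the other. Hence both splices $\by$ satisfy $\Psi(\by)=\Psi(\bx')\ne\Psi(\bx)$, and $\bx'$ beats $\bx$ at both.
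\end{proof}

We next discard prefixes on which the code behaves much worse than on average. A \emph{node} is a prefix $v$ of length $|v|\le\tau$ whose cylinder $[v]$ has positive probability. Let $g(v)$ be the largest winning probability, given $\bX\in[v]$, of a strategy that flips no bit of $v$. Let
\[
s(v)=\Pr[(\bX,\bX')\in\cS\mid\bX\in[v]] .
\]
A node is \emph{safe} if $g\le4\e$ and $s\le68\e^2$ hold at the node and at all its prefixes. A \emph{safe set} is a union of cylinders of safe nodes, which we may take to be disjoint. Let $\Omega$ be the union of the cylinders of the safe nodes of length $\tau$.

\begin{claim}\label{cl:omega}
$\mu(\Omega)\ge1/2$.
\end{claim}

\begin{proof}
One strategy waits for the first node with $g>4\e$ and then plays optimally. It wins with probability at most $\e$, so such a node is reached with probability at most $1/4$. By Claim~\ref{cl:product}, the minimal nodes with $s>68\e^2$ also have total probability at most $1/4$.
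\end{proof}

For a set $B$, let $\pi(B)$ be the probability that $\bX$ and $\bX'$ both lie in $B$ and are close. Pairs that are not close have $K<0$. So for every $B'\subseteq B$,
\[
\tfrac1m\bigl\|\E[\bX\one_{B'}(\bX)]\bigr\|^2
=\E[K(\bX,\bX')\one_{B'}(\bX)\one_{B'}(\bX')]
\]
is at most $\pi(B)$. By Cauchy--Schwarz, every $\bz\in\{0,\pm1\}^m$ satisfies
\begin{equation}\label{eq:cs}
\bigl|\E\bigl[\tfrac1m\langle\bz,\bX\rangle\one_{B'}(\bX)\bigr]\bigr|\le\sqrt{\pi(B)} .
\end{equation}

\begin{claim}\label{cl:mix}
Every safe set $B$ satisfies
\begin{equation}\label{eq:mix}
\pi(B)\le100\e^2\mu(B)+8\e\mu(B)^2 .
\end{equation}
Also, for every $\bx$, the set $\{\bx'\in\Omega:|K_1(\bx,\bx')|\ge\delta\}$ has probability at most $8\e$.
\end{claim}

\begin{proof}
For a word $\bx'$, let $E_{\bx'}$ be the union of the cylinders of the safe nodes $v$ at which the distance from $\bx'$ first reaches $D$. Put $\rho=\max_{\bx'}\mu(E_{\bx'})$.

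Fix $\bx'$, and let $v$ be one of the nodes that make up $B$. If $d_{|v|}(v,\bx')<D$, then the strategy behind $G(\cdot,\bx')$ flips no bit of $v$. So $G(\bX,\bx')$ has probability at most $4\e$ given $\bX\in[v]$. Otherwise $[v]\subseteq E_{\bx'}$, because prefixes of safe nodes are safe. On each cylinder $[v']$ of $E_{\bx'}$ we have $\sigma=|v'|$, so the same conditional bound holds there. Therefore
\[
\Pr[\bX\in B,\ G(\bX,\bx')]\le4\e(\mu(B)+\rho).
\]
Safety also gives $\Pr[\bX\in B,(\bX,\bX')\in\cS]\le68\e^2\mu(B)$. By Claim~\ref{cl:pairs}(a),
\begin{equation}\label{eq:mix0}
\pi(B)\le68\e^2\mu(B)+8\e\mu(B)(\mu(B)+\rho).
\end{equation}

Now suppose that, for some word $\bx$, we have $K_1(\bx,\cdot)\ge\delta$ throughout $B$, or $K_1(\bx,\cdot)\le-\delta$ throughout $B$. Apply (\ref{eq:cs}) with $\bz$ equal to $\bx$ on the first $\tau$ coordinates and zero elsewhere. It gives $33\e\mu(B)^2\le\pi(B)$. With (\ref{eq:mix0}) we obtain
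\begin{equation}\label{eq:tail}
25\mu(B)\le68\e+8\rho .
\end{equation}
On $E_{\bx'}$ we have $d_\tau\ge D>m/4$, and so $K_1(\bx',\cdot)\le-\delta$. Thus (\ref{eq:tail}) applies to each $E_{\bx'}$, which gives $\rho\le4\e$. Now (\ref{eq:mix0}) yields (\ref{eq:mix}), and (\ref{eq:tail}) becomes $\mu(B)\le4\e$. Applying the last bound once for each sign proves the second assertion.
\end{proof}

\begin{claim}\label{cl:total}
Let $A$ be the event that $\bX$ and $\bX'$ lie in $\Omega$ and are close. Then $\Pr[A]\le9\e$ and $\E[K(\bX,\bX')\one_A]\le267\e^{3/2}$.
\end{claim}

\begin{proof}
The first bound is (\ref{eq:mix}) for $B=\Omega$. Pairs in $A$ with $K<3\delta$ thus contribute at most $27\sqrt{33}\,\e^{3/2}$. Pairs in $\cS$ contribute at most $17\e^2$.

For the remaining pairs, define
\[
B_\bx=\{\bx'\in\Omega:\ |K_1(\bx,\bx')|\ge\delta\ \text{ or }\ F(\bx,\bx')\}.
\]
Membership depends only on the first $\tau$ bits of $\bx'$, so $B_\bx$ is safe. For each fixed $\bx'$ we have $\Pr[F(\bX,\bx')]\le\e$. With Claim~\ref{cl:mix}, this gives $\E\mu(B_\bX)\le9\e$.

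By Claim~\ref{cl:pairs}(b), every remaining pair has $\bx'\in B_\bx$ or $\bx\in B_{\bx'}$. For each $\bx$, apply (\ref{eq:cs}) with $\bz=\bx$ and with $B'$ the part of $B_\bx$ on which $K(\bx,\cdot)>0$. By (\ref{eq:mix}) and concavity of the square root, the remaining pairs contribute at most
\begin{align*}
2\,\E\sqrt{\pi(B_\bX)}
&\le2\,\E\bigl[10\e\sqrt{\mu(B_\bX)}+\sqrt{8\e}\,\mu(B_\bX)\bigr]\\
&\le(60+18\sqrt8)\,\e^{3/2}.
\end{align*}
For $\e\le1/400$ the three contributions sum to at most $267\e^{3/2}$.
\end{proof}

The quantity $\E[K(\bX,\bX')\one_\Omega(\bX)\one_\Omega(\bX')]$ is a squared norm, so it is nonnegative. Pairs that are not close have $K<-4\gamma$. Claims~\ref{cl:omega} and~\ref{cl:total} therefore give
\[
4\gamma\,(1/4-9\e)\le267\e^{3/2}.
\]
Hence $\gamma\le300\e^{3/2}$, which proves Lemma~\ref{lem:push}.

\medskip
We now derive the theorem. Suppose Calvin flips a uniformly random set of $k$ of the first $n_1$ bits, and let $\bY_1$ be the resulting prefix. Given the message, each value of $\bY_1$ has probability at most $1/\binom{n_1}{k}$. Therefore
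\begin{equation}\label{eq:babble}
\E\max_u\Pr[U=u\mid\bY_1]\le\frac{2^{n_1}}{M\binom{n_1}{k}} .
\end{equation}
Taking $n_1=n$ and $k=\lfloor pn\rfloor$ shows that $C_\e(p)\le1-H(p)\le1-2p$. This settles the case $\e>1/2400$, in which $c_0\e^{3/2}>1/4$.

Let $\e\le1/2400$ and $\theta=1/4+c_0\e^{3/2}$. Take any $a\in(0,1)$ with
\begin{equation}\label{eq:a}
p>p_0a+\theta(1-a).
\end{equation}
Suppose that codes of error at most $\e$ and rate $R>a(1-H(p_0))$ exist for arbitrarily large $n$. Replace the decoder's output on each received word by its most likely value. The decoder is now deterministic, and the error is at most $2\e$.

Let Calvin add noise as above with $n_1=\lfloor an\rfloor$ and $k=\lfloor p_0n_1\rfloor$, so that (\ref{eq:babble}) tends to $0$. He has $D=\lfloor pn\rfloor-k$ flips left for the last $m=n-n_1$ bits. For each $\by_1$, let $\e(\by_1)$ be the largest conditional error, given $\bY_1=\by_1$, that a strategy on these bits can cause. Calvin knows $\bY_1$, so $\E\,\e(\bY_1)\le2\e$. By Markov's inequality, for large $n$ some $\by_1$ satisfies both $\e(\by_1)\le3\e$ and $\max_u\Pr[U=u\mid\by_1]\le\e^2$.

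Condition on this $\by_1$. Let $\bX$ now denote the last $m$ transmitted bits, and let $\Psi(\by)$ be Bob's output on $(\by_1,\by)$. Flipping nothing is a strategy, so $\Pr[\Psi(\bX)\ne U]\le3\e$. It follows that every strategy wins with probability at most $6\e$. It also follows that $\Pr[\Psi(\bX)=u]\le\Pr[U=u]+e_u$, for some $e_u\ge0$ with sum at most $3\e$. Hence
\[
\sum_u\Pr[\Psi(\bX)=u]^2\le2\e^2+18\e^2\le(6\e)^2 .
\]
Lemma~\ref{lem:push}, applied with $6\e$, gives $D/m\le1/4+300(6\e)^{3/2}\le\theta$. For large $n$ this contradicts (\ref{eq:a}).

Thus $C_\e(p)\le a(1-H(p_0))$ for every $a$ satisfying (\ref{eq:a}). The infimum of these $a$ is $(\theta-p)^+/(\theta-p_0)$. Finally, $1-H(p_0)=\Lambda(1/4-p_0)\le\Lambda(\theta-p_0)$, and the theorem follows. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:low}}

We use three standard facts. Throughout, $q$ is a power of two that stays fixed as the block length grows. We ignore the rounding of lengths. It leaves $o(n)$ positions unused, which the slack in our inequalities absorbs.

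\emph{Johnson bound.} If some words have pairwise correlations at most $\lambda^2/2$, then at most $2/\lambda^2$ of them have correlation at least $\lambda>0$ with a given word. Indeed, if $L$ of them do, the squared norm of their sum gives $L^2\lambda^2\le L+L^2\lambda^2/2$. In particular, among words with pairwise correlations $o(1)$, at most $50$ lie within relative distance $0.4$ of a given word.

\emph{Nearly orthogonal codes.} For an index set of size at most $2^{\log^3m}$, there is a code of length $m$ in which the coordinatewise product of any two or four codewords with distinct indices has mean $o(1)$. A random code has this property, by Hoeffding's inequality and a union bound.

\emph{Polynomial hashing.} For a string $\bw$ over a field and a seed $r$ in an extension field, let $P_r(\bw)=\sum_iw_ir^{i-1}$. Two distinct strings of length $L$ have the same hash for fewer than $L$ seeds.

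A \emph{run} of a randomized encoder is an input together with values for all its coins. Alice draws each coin at the time stated, so it is independent of everything received before that time.

The first lemma compresses an input to two elements of $\F_q$, in a way that Calvin cannot match with a different input.

\begin{lemma}\label{lem:tag}
There is an absolute constant $c_1$ with the following property. For every $q$ and all large $m$, there is a randomized encoder that maps inputs of a given length, at most $\log^2m$ bits, to a word in $\{\pm1\}^m$ and a \emph{tag} in $\F_q^2$. There is also a test on runs, depending on the received word $\by$, such that:
\begin{enumerate}
\item Runs with different inputs have words at relative distance at least $1/2-o(1)$.
\item Against any causal jammer, Alice's run passes with probability at least $1-c_1/q$.
\item If two runs with different inputs pass, and their relative distances from $\by$ sum to at most $0.55$, then their tags differ.
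\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_0=2$ and $N_{j+1}=2^{j+4}N_j$. Let $J$ be least with $N_{J+1}\ge\log m$. For $0\le j\le J$, divide the $m$ positions into $N_j$ equal intervals, the \emph{steps of level $j$}. Alice keeps one string over $\F_q$ for each level. The string of level $J+1$ is the input, and the others start empty.

Let $I$ be a step of level $j\le J$, and let $\bw$ be the string of level $j+1$ as it stood at the \emph{start} of $I$. At the \emph{end} of $I$, Alice draws a uniform seed $r$ from the field of size $q^{N_j/2}$. She appends the \emph{symbol} $(r,P_r(\bw))$ to the string of level $j$, written as $N_j$ elements of $\F_q$. For every $j\le J+1$, the string of level $j$ has at most $N_j^2$ elements. The tag is the symbol of the second step of level $0$.

During each step of level $J$, Alice transmits the input and all current strings, using a nearly orthogonal code. This is possible because they take $O(\log^2m)$ bits and the step has length at least $m/\log m$. If two runs have different inputs or strings at the start of a step of any level, then their words have correlation $o(1)$ on that step. This proves the first property.

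For a step $I$ of level $j$, let $\cT_I$ be the set of values of $\bw$ over all runs whose word is within relative distance $0.4$ of $\by$ on $I$. Choosing one run for each value and applying the Johnson bound gives $|\cT_I|\le50$. A run \emph{passes} if, for every step $I$, its own seed $r$ and string $\bw$ satisfy
\[
P_r(\bw)\ne P_r(\bw')\quad\text{for all }\bw'\in\cT_I\setminus\{\bw\}.
\]
The set $\cT_I$ is determined before Alice draws $r$. So her run fails with probability at most
\[
\sum_j50N_jN_{j+1}^2q^{-N_j/2}\le\frac1q\sum_{j\ge0}50N_jN_{j+1}^22^{1-N_j/2}.
\]
The last series converges, and we call its sum $c_1$.

Now take two runs as in the third property. The \emph{load} of a step is the sum of their relative distances from $\by$ on it. Put $\theta_0=0.7$ and $\theta_{j+1}=\theta_j/(1-2^{-j-4})$, so that $\theta_j\le0.7/(7/8)=0.8$ for all $j$. A step of level $j$ is \emph{light} if its load is at most $\theta_j$.

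By the triangle inequality, each step of level $0$ has load at least $1/2-o(1)$. The two loads average at most $0.55$, so both steps are light. A light step of level $j<J$ contains at least two light steps of level $j+1$, since otherwise its load would exceed $(1-2^{-j-4})\theta_{j+1}=\theta_j$.

We show by downward induction on $j$ that \emph{if $I'$ and $I$ are light steps of level $j$, with $I'$ before $I$, then the two runs have different symbols at $I$.} First, their strings $\bw,\bw'$ of level $j+1$ differ at the start of $I$. For $j=J$ these strings are the inputs. For $j<J$, apply the induction hypothesis to two light steps inside $I'$.

Since $I$ is light, one of the runs, say the one with string $\bw'$, is within $0.4$ of $\by$ on $I$. So $\bw'\in\cT_I$. The other run passes, so its seed $r$ has $P_r(\bw)\ne P_r(\bw')$. Hence the two symbols differ either in the seed or in the hash. This completes the induction, and the case $j=0$ says that the tags differ.
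\end{proof}

We identify a tag $(\ell_1,\ell_2)$ with the line $\ell=\{(r,\ell_1+\ell_2r):r\in\F_q\}$. The second lemma supplies the final segment.

\begin{lemma}\label{lem:flag}
For every $q$ and all large $m$ there are words $\Phi(\ell,h)\in\{\pm1\}^m$, one for each line $\ell$ and point $h\in\ell$, with the following property. If $h\notin\ell'$ and $h'\notin\ell$, then $\Phi(\ell,h)$ and $\Phi(\ell',h')$ are at relative distance at least $1/2+q^{-3/2}/7$.
\end{lemma}

\begin{proof}
In the Euclidean space of real functions on $\F_q^2$, put
\[
f(\ell,h)=\one_{\{h\}}+q^{-1/2}\bigl(\one_\ell-q^{-1}\one\bigr).
\]
We have $\langle\one_\ell-q^{-1}\one,\one_{\ell'}-q^{-1}\one\rangle=|\ell\cap\ell'|-1$, so $0<\|f(\ell,h)\|\le2$. If $h\notin\ell'$ and $h'\notin\ell$, then $h\ne h'$ and $\ell\ne\ell'$, and
\[
\langle f(\ell,h),f(\ell',h')\rangle=\frac{|\ell\cap\ell'|-1}{q}-2q^{-3/2}\le-2q^{-3/2}.
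\]
The angle between the two vectors is thus at least $\pi/2+q^{-3/2}/2$. As in~\cite{GW}, let each coordinate of $\Phi(\ell,h)$ be the sign of the inner product of $f(\ell,h)$ with a fresh standard Gaussian vector. The two words disagree in each coordinate with probability at least $1/2+q^{-3/2}/(2\pi)$. There are finitely many pairs and $2\pi<7$, so the law of large numbers finishes the proof.
\end{proof}

We now fix $p\in(p_0,1/4]$ and set
\[
C=\Lambda(1/4-p),\quad \alpha=\frac{1/4-p}{1/4-p_0},\quad \zeta=\frac{1-\alpha}{10}>0 .
\]
For $0\le d\le s\le1$, let $\psi(s,d)=s(1-H(d/s))$ if $d<s/2$, and $\psi(s,d)=0$ otherwise. This function is continuous. By (\ref{eq:tangent}),
\begin{equation}\label{eq:psi}
\psi(s,d)\ge\Lambda(s/4-d),
\end{equation}
with equality only if $d=p_0s$.

\begin{claim}\label{cl:kappa}
There is $\kappa\in(0,\zeta]$, depending only on $p$, such that $|s-\alpha|\ge\zeta$ and $\psi(s,d)\le C+\kappa$ together imply $d>p-(1-s)/4+\kappa$.
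\end{claim}

\begin{proof}
Otherwise, by compactness, some $(s,d)$ has $|s-\alpha|\ge\zeta$, $\psi(s,d)\le C$ and $d\le p-(1-s)/4$. The last inequality says $\Lambda(s/4-d)\ge C$. So equality holds in (\ref{eq:psi}), with both sides equal to $C$. This forces $d=p_0s$ and then $s=\alpha$, a contradiction.
\end{proof}

Put
\[
\beta=\kappa/21,\qquad\eta=\beta q^{-3/2}/42,\qquad R=C+\eta .
\]
We construct a code with $\lceil2^{Rn}\rceil$ messages that withstands $(p+\eta)n$ flips with error at most $(c_1+200/\kappa)/q+o(1)$.

\medskip\noindent\textbf{Encoder.} The codeword has three parts.
\begin{itemize}
\item The \emph{body} has length $(1-\kappa)n$. It consists of $N$ chunks of length $\omega n$, where $N$ is a constant large enough that $\omega\le\eta$.
\item The \emph{tag segment} has length $20\beta n$. It is inserted after chunk $i_0$, where $\alpha+\zeta+2\omega\le i_0\omega\le\alpha+2\zeta$.
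\item The \emph{final segment} has length $\beta n$ and comes last.
\end{itemize}
Let $\KK$ be a field of characteristic two with $n^2\le|\KK|<2n^2$, and view messages as $n$-bit strings. Let $\Gamma$ be a nearly orthogonal code of length $\omega n$ indexed by $\KK^2\times\F_q^2$. Words $\bz_i(u)\in\{\pm1\}^{\omega n}$, one for each chunk and message, are fixed in Claim~\ref{cl:list} below.

At the start of chunk $i$, Alice draws a uniform key $k_i\in\KK$ and sets $a_i=(k_i,P_{k_i}(u))$. She sends the coordinatewise product
\[
\bz_i(u)\cdot\Gamma(a_i,\ell_{(i)}).
\]
In the tag segment she applies Lemma~\ref{lem:tag} to the input $a_{i_0}$ and obtains a line $\ell$. Here $\ell_{(i)}$ is $(0,0)$ for $i\le i_0$ and $\ell$ for $i>i_0$. After the last chunk she draws a uniform point $h\in\ell$ and sends the word $\Phi(\ell,h)$ of Lemma~\ref{lem:flag}.

Given a received word $\by$ and a run of this encoder, let $D_i$ be the number of disagreements between $\by$ and the run's codeword in chunks $1,\dots,i$. The run's \emph{score} at time $i$ is $\psi(i\omega,D_i/n)$.

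\begin{claim}\label{cl:list}
For large $n$, the words $\bz_i(u)$ can be chosen so that the following holds for all $\by$, all $i$ and $g\in\{\eta,\kappa/2\}$. At most $2/g$ messages have a run with score at least $R+g$ at time $i$.
\end{claim}

\begin{proof}
Choose the words independently and uniformly. Fix $\by$, $i$ and $g$. There are $n^{O(1)}$ sequences of indices for $\Gamma$. For each of them, the entropy bound on Hamming balls shows that a given message reaches the score $R+g$ with probability at most $2^{-(R+g)n}$. Different messages are independent. So, with $L=\lfloor2/g\rfloor+1$, some $L$ messages reach this score with probability at most $(n^{O(1)}2^{-gn})^L\le2^{-2n+o(n)}$. A union bound over $\by$, $i$ and $g$ completes the proof.
\end{proof}

\noindent\textbf{Decoder.} Let $\cL_i$ be the set of messages that have a run with score at least $R+\eta$ at some time $j\le i$. It depends only on the first $i$ received chunks, and $|\cL_i|\le2N/\eta$. Let $\cL^*$ be the set of messages that have a run with score at least $R+\kappa/2$ at time $N$. Then $|\cL^*|\le4/\kappa$.

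Let $W$ be the union of the chunks after $i_0$. Its length is at least $(1-\kappa-\alpha-2\zeta)n\ge7\zeta n$. Let $\cR$ be the set of lines of the runs that have their message in $\cL^*$ and are within relative distance $0.4$ of $\by$ on $W$. Runs with the same message and different lines have correlation $o(1)$ on $W$. By the Johnson bound,
\[
|\cR|\le50|\cL^*|\le200/\kappa .
\]
Bob calls a run \emph{acceptable} if
\begin{enumerate}
\item its codeword is within distance $(p+\eta)n$ of $\by$;
\item it passes the test of Lemma~\ref{lem:tag} on the tag segment;
\item its point lies on no line of $\cR$ other than its own.
\end{enumerate}
Apply Claim~\ref{cl:kappa} with $s=1-\kappa$. Since $p+\eta<p+3\kappa/4$, an acceptable run has score above $C+\kappa\ge R+\kappa/2$ at time $N$. So its message lies in $\cL^*$, and it has an \emph{entry time}, the first $i\ge1$ at which its score is at least $R+\eta$. Bob outputs the message of an acceptable run with the earliest entry time.

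Fix Alice's message $u$ and a strategy for Calvin.

\begin{claim}\label{cl:good}
With probability at least $1-(c_1+200/\kappa)/q-o(1)$, both of the following hold.

(a) Alice's run is acceptable.

(b) For every $i$ and every run with a message $u'\in\cL_{i-1}\setminus\{u\}$, its value $a_i'$ differs from Alice's $a_i$, and its codeword is at relative distance at least $1/2-\eta$ from hers on chunk $i$.
\end{claim}

\begin{proof}
Alice's run always meets the first condition of acceptability. It fails the second with probability at most $c_1/q$. The set $\cR$ is determined before $h$ is drawn, and each other line meets $\ell$ in at most one point. So the third condition fails with probability at most $200/(\kappa q)$.

For (b), condition on everything that happens before $k_i$ is drawn. This fixes $\cL_{i-1}$ and $\ell_{(i)}$. Take $u'\in\cL_{i-1}\setminus\{u\}$. For all but $n$ keys we have $P_{k_i}(u)\ne P_{k_i}(u')$. For such a key, $a'_i\ne a_i$ in every run of $u'$, so the two runs use distinct indices $b,b'$ for $\Gamma$.

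The correlation of the two chunks equals that of $\Gamma(b)\cdot\Gamma(b')$ with the fixed word $\bz_i(u)\cdot\bz_i(u')$. As $\{b,b'\}$ ranges over unordered pairs of distinct indices, the words $\Gamma(b)\cdot\Gamma(b')$ have pairwise correlations $o(1)$. By the Johnson bound, at most $1/(2\eta^2)$ pairs give correlation $2\eta$ or more. These pairs involve at most $\eta^{-2}$ keys. So (b) fails for this $i$ and $u'$ with probability at most $(n+\eta^{-2})/n^2$. There are boundedly many choices of $i$ and $u'$.
\end{proof}

\begin{claim}
For large $n$, if (a) and (b) of Claim~\ref{cl:good} hold, then Bob outputs $u$.
\end{claim}

\begin{proof}
Suppose not. Then some acceptable run with a message $u'\ne u$ has an entry time $i'$ no later than that of Alice's run. Put $s=(i'-1)\omega$. Both runs have score below $C+2\eta$ at time $i'-1$. Let $en$ and $e'n$ be their distances from $\by$ outside chunks $1,\dots,i'-1$.

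We have $u'\in\cL_{i'}$. By (b), the distance between the two codewords on the chunks after $i'$, divided by $n$, is at least
\begin{equation}\label{eq:body}
\left(\tfrac12-\eta\right)(1-\kappa-s-\omega)\ge\frac{1-s-\kappa}{2}-\frac{3\eta}{2}.
\end{equation}

If $|s-\alpha|\ge\zeta$, Claim~\ref{cl:kappa} gives $e,e'<(1-s)/4-\kappa+\eta$. Then $e+e'$ is smaller than (\ref{eq:body}), which contradicts the triangle inequality. So $|s-\alpha|<\zeta$, and in particular $i'<i_0$.

By (\ref{eq:psi}), both runs have $D_{i'-1}/n>p-(1-s)/4-2\eta/\Lambda$. Hence
\begin{equation}\label{eq:rest}
e,e'<(1-s)/4+2\eta .
\end{equation}
Subtract (\ref{eq:body}) from $e+e'$. On the tag and final segments together, the distances of the two codewords from $\by$ sum to less than
\begin{equation}\label{eq:two}
(\kappa/2+5.5\eta)n .
\end{equation}

This is at most $0.55\cdot20\beta n$. Since $u'\in\cL_{i_0-1}$, part (b) shows that the two runs have different inputs to the tag segment. By Lemma~\ref{lem:tag}, their lines $\ell$ and $\ell'$ differ.

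Next, (\ref{eq:rest}) gives $e,e'<11\zeta/4+2\eta\le2.8\zeta$. So both runs are within relative distance $0.4$ of $\by$ on $W$, and both lines belong to $\cR$. As both runs are acceptable, $h\notin\ell'$ and $h'\notin\ell$.

By Lemmas~\ref{lem:tag} and~\ref{lem:flag}, the distance between the two codewords on the tag and final segments, divided by $n$, is at least
\[
\bigl(\tfrac12-o(1)\bigr)20\beta+\bigl(\tfrac12+\tfrac17q^{-3/2}\bigr)\beta=\frac\kappa2+6\eta-o(1).
\]
This contradicts (\ref{eq:two}).
\end{proof}

Finally, let $c_2=c_1+200/\kappa$, and let $q$ be the power of two with $2c_2/\e\le q<4c_2/\e$. For large $n$ the error is at most $\e$ for each message. Moreover $\eta\ge c(p)\e^{3/2}$, where $c(p)=\beta(4c_2)^{-3/2}/42$ depends only on $p$. This proves Theorem~\ref{thm:low}. \hfill$\blacksquare$

\section{Conclusions}

For $p_0<p\le1/4$, an error allowance of $\e$ raises the capacity of the binary causal-adversary channel by $\Theta(\e^{3/2})$. It moves the zero-rate threshold past $1/4$ by an amount of the same order. For $p\le p_0$ it gives nothing.

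We have determined the order of $C_\e(p)-C(p)$, but not its value. Our constants are far apart, and we do not know whether $\e^{-3/2}(C_\e(p)-C(p))$ converges as $\e\to0$. Theorem~\ref{thm:up} applies to deterministic codes as well, but Theorem~\ref{thm:low} uses private coins, and we make no claim of tightness without them. It would also be interesting to find the exponent for causal erasures, where Calvin cannot deliver a splice.

\begin{thebibliography}{99}

\bibitem{LJD} M. Langberg, S. Jaggi, and B. K. Dey, ``Binary causal-adversary channels,'' in \emph{Proc. IEEE ISIT}, 2009. arXiv:0901.1853.

\bibitem{DJLS} B. K. Dey, S. Jaggi, M. Langberg, and A. D. Sarwate, ``Upper bounds on the capacity of binary channels with causal adversaries,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013. arXiv:1204.2587.

\bibitem{CJL} Z. Chen, S. Jaggi, and M. Langberg, ``A characterization of the capacity of online (causal) binary channels,'' in \emph{Proc. ACM STOC}, 2015. arXiv:1412.6376.

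\bibitem{CJLq} Z. Chen, S. Jaggi, and M. Langberg, ``The capacity of online (causal) $q$-ary error-erasure channels,'' arXiv:1602.00276.

\bibitem{Quad} T. Li, B. K. Dey, S. Jaggi, M. Langberg, and A. D. Sarwate, ``Quadratically constrained channels with causal adversaries,'' arXiv:1805.03319.

\bibitem{ZJLS} Y. Zhang, S. Jaggi, M. Langberg, and A. D. Sarwate, ``The capacity of causal adversarial channels,'' arXiv:2205.06708.

\bibitem{HL} I. Haviv and M. Langberg, ``Beating the Gilbert--Varshamov bound for online channels,'' arXiv:1101.1045.

\bibitem{ABDR} A. Ambainis, H. Buhrman, Y. Dodis, and H. R\"ohrig, ``Multiparty quantum coin flipping,'' arXiv:quant-ph/0304112.

\bibitem{HW} E. H\"anggi and J. Wullschleger, ``Tight bounds for classical and quantum coin flipping,'' arXiv:1009.4741.

\bibitem{Lan} M. Langberg, ``Private codes or succinct random codes that are (almost) perfect,'' in \emph{Proc. IEEE FOCS}, 2004.

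\bibitem{NSS} M. Naor, G. Segev, and A. Smith, ``Tight bounds for unconditional authentication protocols in the manual channel and shared key models,'' in \emph{Proc. CRYPTO}, 2006.

\bibitem{DMM} J. De Beule, S. Mattheus, and K. Metsch, ``An algebraic approach to Erd\H{o}s--Ko--Rado sets of flags in spherical buildings,'' arXiv:2007.01104.

\bibitem{GW} M. X. Goemans and D. P. Williamson, ``Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming,'' \emph{J. ACM}, vol.~42, 1995.

\end{thebibliography}

\end{document}
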